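\documentclass[a4paper,12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=27mm]{geometry}
\allowdisplaybreaks
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemm}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\renewcommand{\div}{\operatorname{div}}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\newcommand{\R}{\mathbb R}
\newcommand{\jb}[1]{\langle #1\rangle}
\newcommand{\e}{\mathbf e}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cU}{\mathcal U}
\newcommand{\uh}{u_{\rm h}}
\newcommand{\step}[1]{\smallskip\noindent{\it #1}}

\begin{document}
\title[The Navier--Stokes--Coriolis system at arbitrary Mach number]
{Global large solutions of the compressible Navier--Stokes--Coriolis system\\ at arbitrary Mach number}
\author{Claude}
\date{Autonomous unpublished manuscript}

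\begin{abstract}
We study the three-dimensional compressible Navier--Stokes system with the Coriolis force at a fixed, arbitrary Mach number.
For smooth localized initial data of any size without vacuum, we construct a unique global strong solution, provided that the shear viscosity is small compared with the bulk viscosity and the rotation is fast.
For arbitrary viscosities, we identify the fast rotation limit as a compressible flow along vertical lines, and we show that the rotating system is globally solvable whenever this limit flow relaxes to equilibrium.
Earlier large data results for this system need a low Mach number and rest on dispersion, which is not available here.
We use instead a cancellation due to the geostrophic balance and the entropies of one-dimensional gas dynamics.
\end{abstract}
\maketitle

\section{Introduction}
We study the barotropic Navier--Stokes equations in a rotating frame on $\R^3$:
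\begin{equation}\label{NSC}
\begin{cases}
\partial_t\rho+\div(\rho u)=0,\\
\rho\big(\partial_tu+u\cdot\nabla u+\Omega\, e_3\times u\big)+\varepsilon^{-2}\nabla P(\rho)=\mu\Delta u+(\mu+\mu')\nabla\div u,\\
(\rho,u)|_{t=0}=(\rho_0,u_0).
\end{cases}
\end{equation}
The density $\rho>0$ and the velocity $u$ tend to $1$ and $0$ at spatial infinity.
The constant viscosities satisfy $\mu>0$ and $\nu:=2\mu+\mu'>0$, the speed of rotation is $\Omega\in\R$, and $\varepsilon>0$ is the Mach number.
The pressure is smooth, with $P'>0$ on $(0,\infty)$.

Our question is whether fast rotation produces global strong solutions for large data when the fluid is \emph{not} close to incompressible.
Thus $\varepsilon$ is fixed throughout, the flow may be supersonic, and the density may vary by any factor.

Let us first review what is known.
For incompressible fluids, the regularizing effect of fast rotation was discovered by Babin, Mahalov, and Nicolaenko \cite{BMN}.
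In $\R^3$ it comes from the dispersion of inertial waves; see Chemin, Desjardins, Gallagher, and Grenier \cite{CDGG} and Iwabuchi and Takada \cite{IT}.
For compressible fluids without rotation, small data give global solutions (Matsumura and Nishida \cite{MN}, Danchin \cite{Da}).
Large smooth solutions may implode, as shown by Merle, Rapha\"el, Rodnianski, and Szeftel \cite{MRRS} and, with a positive constant density at infinity, by Buckmaster, Cao-Labora, and G\'omez-Serrano \cite{BCG}.

Weak solutions of \eqref{NSC} in a slab were studied in \cite{FGN,FGGN} in the joint limit of low Mach number and fast rotation.
Fanelli \cite{Fa} treated the regime in which rotation dominates, for nearly constant initial density and a bulk viscosity tending to infinity.
In three dimensions his result still requires $\varepsilon\to0$.

For strong solutions in $\R^3$, Fujii and Watanabe \cite{FW1} considered $\rho_0=1+\varepsilon a_0$ with large $(a_0,u_0)$ in critical Besov spaces, and proved existence up to any finite time $T$ when $\Omega_T\le|\Omega|\le1/\varepsilon$.
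In \cite{FW2} they obtained global solutions for $\Omega_0\le|\Omega|\le c_0/\varepsilon$ under an additional low frequency assumption.
Li, Li, Li, and Yang \cite{LLLY} proved that these solutions converge to incompressible ones as $\varepsilon\to0$.
For the lifespan of inviscid flows, see Ko, Pausader, Takada, and Widmayer \cite{KPTW}.
These works rely on Strichartz estimates.
At frequencies below $|\Omega|\varepsilon$, the $L^r$-in-time estimate of \cite{FW1} carries the factor $(\Omega^2\varepsilon^3)^{1/r}$, so it gives no smallness as $|\Omega|\to\infty$ with $\varepsilon$ fixed.
We shall see that the limit dynamics is then nonlinear and compressible.

\subsection*{Main results}
Write $x=(y,z)\in\R^2\times\R$, $Ju=e_3\times u$, and $\uh=(u_1,u_2,0)$.
The density and the vertical velocity $w$ will be governed in the limit by the \emph{column system}
\begin{equation}\label{col}
\begin{cases}
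\partial_t\rho+\partial_z(\rho w)=0,\\
\rho(\partial_tw+w\partial_zw)+\varepsilon^{-2}\partial_zP(\rho)=\mu\Delta_yw+\nu\partial_z^2w,\\
(\rho,w)|_{t=0}=(\rho_0,u_{0,3}).
\end{cases}
\end{equation}
It describes a gas that moves on vertical lines, which are coupled through friction.
Given a solution $(\bar\rho,w)$, the amplitude $v=(v_1,v_2,0)$ of the horizontal oscillations solves the linear problem
\begin{equation}\label{veq}
\bar\rho(\partial_tv+w\partial_zv)=\mathcal Av:=\frac{\mu+\nu}2\Delta_yv+\mu\partial_z^2v,\qquad v|_{t=0}=u_{0,\rm h}.
\end{equation}

\begin{thm}\label{thm1}
Let $\varepsilon,\nu>0$, and let
\[
\rho_0>0,\qquad \rho_0-1,\ u_{0,3}\in\mathscr S(\R^3),\qquad u_{0,\rm h}\in H^4(\R^3).
\]
There is $\mu_0=\mu_0(\varepsilon,\nu,P,\rho_0,u_{0,3})>0$ with the following property.
For every $0<\mu\le\mu_0$ there is $\Omega_0$ such that, for $|\Omega|\ge\Omega_0$, system \eqref{NSC} has a unique global solution in the class
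\[
(\rho-1,u)\in C([0,\infty);H^4),\qquad u\in L^2_{\rm loc}([0,\infty);H^5).
\]
The quantities $\|(\rho-1,u)\|_{H^3}$ and $\|1/\rho\|_{L^\infty}$ are bounded uniformly in $t$ and $\Omega$.
The solution $(\bar\rho,w,v)$ of \eqref{col}--\eqref{veq} is global as well, and
\begin{equation}\label{conv}
\lim_{|\Omega|\to\infty}\ \sup_{t\ge0}\big\|\big(\rho-\bar\rho,\ u-e^{-\Omega tJ}v-we_3\big)(t)\big\|_{H^2}=0.
\end{equation}
\end{thm}

The shear viscosity is restricted only in order to solve \eqref{col}.
The passage from \eqref{col} to \eqref{NSC} is valid for all values of the parameters.

\begin{thm}\label{thm2}
For any $\varepsilon,\mu,\nu>0$ there is $\delta=\delta(\varepsilon,\mu,\nu,P)>0$ with the following property.
Let $(\rho_0-1,u_0)\in H^4(\R^3)$ with $\rho_0>0$.
Assume that the solution of \eqref{col} exists on $[0,T_0]$ for some $T_0\ge0$ and satisfies
\begin{equation}\label{hyp}
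\|(\bar\rho-1,w)(T_0)\|_{H^3}\le\delta.
\end{equation}
Then there is $\Omega_0$ such that all conclusions of Theorem \ref{thm1} hold.
\end{thm}

\begin{rem}
Some comments are in order.
\begin{enumerate}
\item In contrast with \cite{FW1,FW2}, neither the Mach number nor the density variation is small. On the other hand, we assume more than critical regularity. The threshold $\Omega_0$ depends on $\mu$ and on the data.
\item A small shear viscosity does not prevent singularities by itself. The imploding solutions of \cite{MRRS,BCG} are radial, so they solve \eqref{NSC} with $\Omega=0$ for every $\mu$, once $\nu$ is fixed.
\item For arbitrary viscosities we obtain two classes of large solutions, both with arbitrary $u_{0,\rm h}$. The first is given by $T_0=0$ in Theorem \ref{thm2}. For the second, note that rescaling $y$ in \eqref{col} amounts to changing $\mu$. Hence the proof of Theorem \ref{thm1} applies to any $\mu>0$ if $(\rho_0,u_{0,3})$ is replaced by $(\rho_0,u_{0,3})(y/L,z)$ with $L^2\ge\mu/\mu_0$.
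\item We do not know whether \eqref{hyp} holds for all data and all $\mu$. Solving \eqref{col} cannot be avoided in a theory that is uniform in $\Omega$. Indeed, if $(\rho,1/\rho,u)$ is bounded in $L^\infty(0,T;W^{1,\infty})$ along a sequence $|\Omega|\to\infty$, then Lemmas \ref{lem:loc} and \ref{lem:ave} show that \eqref{col} is solvable on $[0,T]$.
\end{enumerate}
\end{rem}

Let us describe the proofs.
On finite time intervals we average over the inertial oscillations, by the filtering method of Schochet \cite{Sc}.
Cheng and Tadmor \cite{CT} used dominant rotation to prolong two-dimensional inviscid flows, and a limit that stays compressible along one direction also occurs for strongly magnetized fluids \cite{BC}.
Theorem \ref{thm2} needs in addition a small data theory that is uniform in $\Omega$.
The obstacle is that horizontal variations of the density are damped only at the rate $|\xi|^4/\Omega^2$; this fourth order behavior was found in \cite{FW2}.
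We compensate for it by using that the geostrophic part of the velocity is tangent to the level sets of the density.

For Theorem \ref{thm1} we must solve \eqref{col} with data that vary slowly in $y$.
Slowly varying data were used by Chemin and Gallagher \cite{CG}, and for two-dimensional compressible flows by Lu and Zhang \cite{LZ}.
On each vertical line the one-dimensional problem is globally solvable, by Kanel' \cite{Ka}.
However, its gradient decays only like $1/t$ with a large constant, so a perturbation argument reaches only a time $\mu^{-c}$ with a small exponent $c$.
Beyond this time we split the solution into two parts.
The first solves, up to an integrable error, the one-dimensional Euler system with the artificial viscosity $\frac12\Delta$, a device from the small data theory of diffusion waves \cite{Kw,HZ}.
Vertical integrals of its entropies obey a maximum principle in $y$, which controls the large nonlinear waves.
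The second part is small by a linear estimate.

\subsection*{Notation}
By rescaling $t$, $x$, and $u$ we assume from now on that
\[
\varepsilon=\nu=P'(1)=1.
\]
This replaces $\mu$ by $\mu/\nu$.
Put $\mathcal L=\mu\Delta+(1-\mu)\nabla\div$ and $\jb{t}=\sqrt{1+|t|^2}$.
We write $\|\cdot\|$ for the $L^2$ norm and $\jb{\cdot,\cdot}_s$ for the inner product of $H^s$, and we set
\[
[f]_p=\sup_{y}\|f(y,\cdot)\|_{L^p(\R)}.
\]
The notation $X\lesssim Y$ means $X\le CY$, and $X\sim Y$ means $X\lesssim Y\lesssim X$.
We often use the Gagliardo--Nirenberg--Moser inequalities
\begin{equation}\label{moser}
\|\nabla^if\,\nabla^jg\|\lesssim\|f\|_{L^\infty}\|\nabla^{i+j}g\|+\|g\|_{L^\infty}\|\nabla^{i+j}f\|,\qquad
\|\nabla^j\Phi(f)\|\lesssim\|\nabla^jf\|.
\end{equation}
Here $\Phi$ is smooth, $\Phi(0)=0$, and $f$ takes values in a fixed compact subset of the domain of $\Phi$.
If $\Phi'(0)=0$, the last bound gains a factor $\|f\|_{L^\infty}$.

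Two sets of unknowns are convenient:
\[
U=(a,m)=(\rho-1,\rho w),\qquad W=(n,w),\quad n=2(\sqrt\rho-1).
\]
We have $\rho^{-1}\nabla P(\rho)=\nabla h(n)$, where $h'>0$ and $h(n)=n+q(n)$ with $q(0)=q'(0)=0$.
Finally, let $\e=(0,1)^\top$ and
\[
Q(U)=\frac{m^2}{1+a}+P(1+a)-P(1)-a,\quad
A_0=\begin{pmatrix}0&1\\1&0\end{pmatrix},\quad F(U)=A_0U+Q(U)\e.
\]
With $\Delta_\mu=\mu\Delta_y+\partial_z^2$, system \eqref{col} reads
\begin{equation}\label{colU}
\partial_tU+A_0\partial_zU-\Delta_\mu m\,\e=-\big(\partial_zQ(U)+\Delta_\mu(aw)\big)\e.
\end{equation}
We denote by $S(t)$ the semigroup of the left-hand side.
Its symbol has norm at most one.

\subsection*{Organization of this paper}
Section \ref{sec:loc} treats finite time intervals.
Section \ref{sec:small} contains the uniform energy estimates and the proof of Theorem \ref{thm2}.
Sections \ref{sec:1d} and \ref{sec:lin} provide the decay estimates with which we prove Theorem \ref{thm1} in Section \ref{sec:pf}.

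\section{The fast rotation limit on finite time intervals}\label{sec:loc}
Both \eqref{NSC} and \eqref{col} couple a transport equation with a uniformly parabolic system, so the classical local theory applies (see \cite{VH,MN}).
For an integer $k\ge3$ and data with $(\rho_0-1,u_0)\in H^k$ and $\rho_0>0$, there is a unique local solution with $(\rho-1,u)\in C_tH^k$ and $u\in L^2_tH^{k+1}$.
It continues as long as its $H^k$ norm and $1/\rho$ stay bounded.

\begin{lemm}\label{lem:loc}
Let $k\ge3$, and suppose that $\rho,1/\rho,|u|\le R$ on $[0,t]$.
Then, with $C=C(k,R,\mu,P)$ independent of $\Omega$,
\[
\|(\rho-1,u)(t)\|_{H^k}\le C\|(\rho_0-1,u_0)\|_{H^k}\exp\Big(C\int_0^t\big(1+\|\nabla(\rho,u)\|_{L^\infty}^2\big)ds\Big).
\]
The same holds for \eqref{col} and for its one-dimensional version.
\end{lemm}
\begin{proof}
Divide the momentum equation by $\rho$ and perform the $H^k$ energy estimate.
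The Coriolis term drops out, because $J\partial^\alpha u\cdot\partial^\alpha u=0$.
The coercivity of $-\mathcal L$, applied to $\rho^{-1/2}f$, gives
\begin{equation}\label{gard}
-\int\rho^{-1}f\cdot\mathcal Lf\,dx\ge c\|\nabla f\|^2-C\|\nabla\rho\|_{L^\infty}^2\|f\|^2.
\end{equation}
Let $X=\|(\rho-1,u)\|_{H^k}$ and $\beta=1+\|\nabla(\rho,u)\|_{L^\infty}$.
Move one derivative onto the test function in the velocity equation, and integrate by parts in the leading transport term of the density equation.
By \eqref{moser}, all remaining terms are $O(\beta^2X^2+\beta X\|\nabla u\|_{H^k})$.
Gronwall's inequality gives the claim.
\end{proof}

Set $\cU=(\rho-1,e^{\Omega tJ}u)$ and $\bar\cU=(\bar\rho-1,v+we_3)$.

\begin{lemm}\label{lem:ave}
Let $(\rho_0-1,u_0)\in H^4$ and $\rho_0>0$, and let the solution of \eqref{col} exist on $[0,T]$.
Then the solution of \eqref{NSC} exists on $[0,T]$ for large $|\Omega|$, and $\cU\to\bar\cU$ in $C([0,T];H^3)$ as $|\Omega|\to\infty$.
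\end{lemm}
\begin{proof}
We have $\partial_t\cU=\mathcal F(\Omega t,\cU)$, where $\mathcal F(\theta,\cdot)$ is the vector field of the non-rotating system conjugated by $e^{\theta J}$.
It is a finite sum $\sum_je^{ij\theta}\mathcal F_j$ of second order operators.
On horizontal vectors, the mean over $\theta$ of $e^{\pm\theta J}$ is zero, and the mean of $e^{\theta J}\nabla_y\div_ye^{-\theta J}$ is $\frac12\Delta_y$.
Hence \eqref{col}--\eqref{veq} is exactly $\partial_t\bar\cU=\mathcal F_0(\bar\cU)$.
Since \eqref{veq} is linear and parabolic, $\bar\cU\in C([0,T];H^4)$.

Fix $c_0>0$ so small that $\|\cU-\bar\cU\|_{H^3}\le c_0$ forces $\rho\ge\frac12\inf\bar\rho$, and work on the maximal initial subinterval of $[0,T]$ where this bound holds.
By Lemma \ref{lem:loc}, $\cU$ is bounded in $H^4$ and $\partial_t\cU$ in $H^2$, uniformly in $\Omega$.
The usual $L^2$ estimate for differences, in which \eqref{gard} absorbs the first order terms, gives
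\[
\jb{\mathcal F(\theta,\cU)-\mathcal F(\theta,\bar\cU),\cU-\bar\cU}_0\le C\|\cU-\bar\cU\|^2.
\]
Therefore
\[
\frac12\frac d{dt}\|\cU-\bar\cU\|^2\le C\|\cU-\bar\cU\|^2+\sum_{j\ne0}e^{ij\Omega t}\jb{\mathcal F_j(\bar\cU),\cU-\bar\cU}_0 .
\]
The last inner products are uniformly Lipschitz in time.
An integration by parts in $t$ and Gronwall's inequality yield $\|\cU-\bar\cU\|^2\le C/|\Omega|$.
By interpolation, $\|\cU-\bar\cU\|_{H^3}\le C|\Omega|^{-1/8}$, so the subinterval is all of $[0,T]$ for large $|\Omega|$.
\end{proof}

\section{Uniform energy estimates and proof of Theorem \ref{thm2}}\label{sec:small}
The main result of this section is the following.

\begin{prop}\label{prop:small}
For every integer $s\ge3$ there are $\delta_s,C>0$, depending only on $s,\mu,P$, with the following property.
If $|\Omega|\ge1$ and $\|(\rho_0-1,u_0)\|_{H^s}\le\delta_s$, then the solution of \eqref{NSC} is global and
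\[
\|(\rho-1,u)\|_{L^\infty_tH^s}+\|\nabla u\|_{L^2_tH^s}+\|\partial_z\rho\|_{L^2_tH^{s-1}}\le C\|(\rho_0-1,u_0)\|_{H^s}.
\]
The same holds for \eqref{col}, with $w$ in place of $u$.
\end{prop}
\begin{proof}
The operator $B_u=u\cdot\nabla+\frac12\div u$ is skew-symmetric in $L^2$, and \eqref{NSC} becomes
\begin{equation}\label{nu}
\partial_tn+\div u+B_un=0,\qquad
\partial_tu+\Omega Ju+\nabla h(n)=G:=\rho^{-1}\mathcal Lu-u\cdot\nabla u.
\end{equation}
Let $\sigma=\min\{1,|D|^2/|\Omega|\}$, let $\Pi$ be the Fourier projection onto $|\xi|^2\le|\Omega|$, and put
\[
X=\|(n,u)\|_{H^s},\qquad Y=\|\nabla u\|_{H^s},\qquad Z=\|\partial_zn\|_{H^{s-1}}+\|\sigma n\|_{H^s}.
\]
By approximation and continuation, it suffices to prove the estimate for smooth solutions while $X$ is small.
No constant below depends on $\Omega$.

\step{Step 1. Product estimates.}
Let $\|f\|_*=\||D|^{-1}f\|_{H^s}$, so that $\|f\|_{H^{s-1}}\le\|f\|_*\lesssim\|f\|_{H^{s-1}}+\|f\|_{L^{6/5}}$.
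Since $H^{s-1}$ is an algebra and $\|u\|_{L^\infty}\lesssim Y$, we have, with $q=q(n)$,
\begin{equation}\label{prod}
\begin{gathered}
\|\partial_tn\|_{H^{s-1}}+\|G\|_*\lesssim Y,\qquad
\|\partial_tq\|_{H^{s-1}}+\|G-\mathcal Lu\|_*\lesssim XY,\\
\|\partial_zq\|_*+\|\sigma q\|_{H^s}\lesssim XZ.
\end{gathered}
\end{equation}
The bound for $\sigma q$ follows from \eqref{moser} and
\[
\|\sigma q\|_{H^s}\le\|q(n)-q(\Pi n)\|_{H^s}+|\Omega|^{-1}\|\Delta q(\Pi n)\|_{H^s},
\]
because $\|(1-\Pi)n\|_{H^s}$ and $|\Omega|^{-1}\|\Delta\Pi n\|_{H^s}$ are at most $Z$.

For a vector field $V$, set
\[
\Gamma(V;f,g)=\tfrac12\big(\jb{B_Vf,g}_s+\jb{B_Vg,f}_s\big)=\tfrac12\big\langle[\jb D^{2s},B_V]f,g\big\rangle_0 .
\]
Up to a constant, the Fourier kernel of this symmetric form is
\[
(\xi+\eta)\cdot\widehat V(\xi-\eta)\,\big(\jb\xi^{2s}-\jb\eta^{2s}\big).
\]
By symmetry we may restrict to $|\eta|\le|\xi|$, where the last factor is $O(|\xi-\eta||\xi|\jb\xi^{2s-2})$.
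The algebra property of $H^s$ and $H^{s-1}$ then gives
\begin{align}
|\Gamma(V;f,g)|&\lesssim\|\nabla V\|_{H^s}\|f\|_{H^s}\|g\|_{H^s},\label{G1}\\
|\Gamma(V_3e_3;f,f)|&\lesssim\|\nabla V_3\|_{H^s}\|f\|_{H^s}\|\partial_zf\|_{H^{s-1}},\label{G2}\\
|\Gamma(V;f,f)|&\lesssim\|V\|_{H^{s-1}}\|f\|_{H^s}\|\Delta f\|_{H^s}.\label{G3}
\end{align}
In \eqref{G2} we used the factor $\xi_3+\eta_3$, and in \eqref{G3} the inequality $|\xi-\eta|\le2|\xi|$.

\step{Step 2. The energy estimate.}
By \eqref{nu} and \eqref{prod},
\begin{equation}\label{en}
\frac12\frac d{dt}X^2+cY^2\le CXY^2-\Gamma(u;n,n)-\jb{\nabla q,u}_s .
\end{equation}
Call a term \emph{negligible} if it has the form $\frac d{dt}O(X^3)+O(X(Y^2+Z^2))$.
We claim that the last two terms are negligible.
By \eqref{prod}, \eqref{G1}, and \eqref{G2}, they differ by $O(XYZ)$ from $\Gamma(\uh;\Pi n,\Pi n)$ and $\jb{\nabla\Pi q,\uh}_s$, respectively.
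In these expressions we substitute
\[
\uh=\Omega^{-1}J\big(\partial_tu+\nabla h(n)-G\big).
\]
The field $J\nabla h(\Pi n)$ is divergence free and orthogonal to $\nabla\Pi n$, so $B_{J\nabla h(\Pi n)}\Pi n=0$.
Hence
\begin{align*}
\Omega\,\Gamma(\uh;\Pi n,\Pi n)={}&\frac d{dt}\Gamma(Ju;\Pi n,\Pi n)-2\Gamma(Ju;\Pi\partial_tn,\Pi n)\\
&+\Gamma\big(J\nabla(h(n)-h(\Pi n))-JG;\Pi n,\Pi n\big).
\end{align*}
By \eqref{G3}, the first form on the right is $O(|\Omega|X^3)$ and the third is $O(|\Omega|(Z+Y)XZ)$.
By \eqref{G1}, the second is $O(|\Omega|^{1/2}XY^2)$.
Next, since $\jb{\nabla f,J\nabla g}_s=0$,
\[
\Omega\jb{\nabla\Pi q,\uh}_s=\frac d{dt}\jb{\nabla\Pi q,Ju}_s-\jb{\nabla\Pi\partial_tq,Ju}_s-\jb{\nabla\Pi q,JG}_s.
\]
The first two inner products on the right are $O(|\Omega|^{1/2}X^3)$ and $O(|\Omega|^{1/2}XY^2)$.
The third is bounded by $\|\Delta\Pi q\|_{H^s}\|G\|_*\lesssim|\Omega|XZY$.
This proves the claim.

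\step{Step 3. Dissipation of the density.}
Let $M=e_3\jb D^{-2}\partial_z+\sigma^2|D|^{-2}\nabla$.
Then $\jb{\nabla n,Mn}_s\sim Z^2$, and the symbol satisfies
\[
|M|\lesssim|\xi|\jb\xi^{-2},\qquad|\xi||M|\le|\xi_3|\jb\xi^{-1}+\sigma,\qquad|\Omega||JM|\le|\xi|\sigma .
\]
Consequently, by \eqref{prod},
\begin{align*}
\frac d{dt}\jb{u,Mn}_s+\jb{\nabla n,Mn}_s
&=\jb{u,M\partial_tn}_s+\jb{G-\Omega Ju,Mn}_s-\jb{\nabla q,Mn}_s\\
&\le C(Y^2+YZ+XZ^2).
\end{align*}
Add a small multiple of this inequality to \eqref{en}.
For small $X$ we obtain a functional $\cE\sim X^2$ with $\cE'+c(Y^2+Z^2)\le0$, which is the desired estimate.

For \eqref{col}, the same proof applies with $u=we_3$ and $\sigma=0$, and with all horizontal components omitted.
\end{proof}

We also need the following consequence of \eqref{colU}.
If $\|U\|_{L^\infty}\le1/2$ on $[T,t]$, then
\begin{equation}\label{scat}
\|U(t)-S(t-T)U(T)\|\lesssim\|U\|_{L^\infty(T,t;W^{1,3}\cap L^\infty)}\|(\nabla w,\partial_za)\|_{L^2(T,t;L^2)}.
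\end{equation}
Indeed, the energy identity for $S(t)$ bounds the left-hand side by the $L^2_t\dot H^{-1}$ norm of the source in \eqref{colU}.
It remains to use
\[
\|\partial_zQ\|_{L^{6/5}}\lesssim\|U\|_{L^3}\|\partial_z(a,w)\|,\qquad
\|\nabla(aw)\|\lesssim(\|a\|_{L^\infty}+\|\nabla a\|_{L^3})\|\nabla w\|.
\]

\begin{lemm}\label{lem:relax}
If \eqref{hyp} holds with $\delta$ small enough, then the solution of \eqref{col} is global and $\|(\bar\rho-1,w)(t)\|_{H^3}\le C\delta$ for $t\ge T_0$.
Moreover, $\|(\bar\rho-1,w)(t)\|+\|v(t)\|_{H^3}\to0$ as $t\to\infty$.
\end{lemm}
\begin{proof}
The first assertion is contained in Proposition \ref{prop:small}.
The right-hand side of \eqref{scat} therefore tends to zero as $T\to\infty$, uniformly in $t\ge T$.
For $\xi_3\ne0$, both eigenvalues of the generator of $S(t)$ have negative real part, so $S(t)\to0$ strongly in $L^2$.
Hence $\|U(t)\|\to0$.

Next, $\partial_tv-\mathcal Av=(\bar\rho^{-1}-1)\mathcal Av-w\partial_zv$.
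For $t\ge T_0$, the norm $\|\cdot\|_*$ with $s=3$ of the right-hand side is at most $C\delta\|\nabla v\|_{H^3}$.
The energy estimate gives $\nabla v\in L^2(T_0,\infty;H^3)$, and then
\[
\|v(t)-e^{(t-T)\mathcal A}v(T)\|_{H^3}\lesssim\|\nabla v\|_{L^2(T,\infty;H^3)}.
\]
Thus $v(t)\to0$ in $H^3$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm2}]
If $\delta$ is small, Lemma \ref{lem:relax} provides $T_1$ with $\|\bar\cU(T_1)\|_{H^3}\le\delta_3/2$.
By Lemma \ref{lem:ave}, for large $|\Omega|$ the solution of \eqref{NSC} exists on $[0,T_1]$ and $\|\cU(T_1)\|_{H^3}\le\delta_3$.
Proposition \ref{prop:small} extends it globally with uniform bounds, and Lemma \ref{lem:loc} propagates the $H^4$ regularity.

For $t\ge T_1$ the physical energy is nonincreasing and comparable to $\|\cU\|^2$.
So for every $T\ge T_1$,
\[
\limsup_{|\Omega|\to\infty}\ \sup_{t\ge0}\|(\cU-\bar\cU)(t)\|\lesssim\sup_{t\ge T}\|\bar\cU(t)\|,
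\]
where we used Lemma \ref{lem:ave} on $[0,T]$.
Let $T\to\infty$ and interpolate with the $H^3$ bound to obtain \eqref{conv}.
\end{proof}

\section{One-dimensional decay estimates}\label{sec:1d}
After the change of variables $y\mapsto y/\sqrt\mu$, the column system takes the isotropic form
\begin{equation}\label{iso}
\partial_tU+\partial_zF(U)=\Delta w\,\e.
\end{equation}
From now on we work with solutions of \eqref{iso} that belong to every $H^k$, either on $\R^3$ or on the line, where $\Delta=\partial_z^2$.
This section is devoted to the following large data estimate.

\begin{prop}\label{prop:1d}
Consider \eqref{iso} on $\R$, with $U(0)$ in a bounded subset of $\mathscr S(\R)$ and $\rho(0)\ge c_0>0$.
The solutions are global and satisfy, with uniform constants,
\[
C^{-1}\le\rho\le C,\qquad\|\partial_z^kU(t)\|+\|\partial_z^kW(t)\|\le C_k\jb t^{-\frac14-\frac k2}\quad(k\ge0).
\]
\end{prop}

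We prepare two lemmas, which will also be used on $\R^3$.
The first says that a solution of amplitude $\lambda$ does not create frequencies much larger than $\lambda$, however large its energy is.

\begin{lemm}\label{lem:high}
For each $k\ge2$ there are $\lambda_k,c,C>0$ with the following property.
Let $W$ come from a solution of \eqref{iso} on $I=[t_0,t_1]$, in dimension one or three, with
\[
\|W\|_{L^\infty(I;L^\infty)}+\|(\nabla w,n_z)\|_{L^2(I;L^\infty)}\le\lambda\le\lambda_k.
\]
Then, for $t\in I$,
\begin{gather}
\|\nabla^kW(t)\|+\lambda^k\|(\nabla w,n_z)\|_{L^2(I;L^2)}\le C\big(\|\nabla^kW(t_0)\|+\lambda^k\|W(t_0)\|\big),\label{ha}\\
\|\nabla^kW(t)\|\le C\Big(e^{-c\lambda^2(t-t_0)}\|\nabla^kW(t_0)\|+\lambda^k\|W(t_0)\|+\sup_I\|\nabla_y^kW\|\Big).\label{hb}
\end{gather}
In dimension one the last term is absent.
\end{lemm}
\begin{proof}
With $B=w\partial_z+\frac12w_z$, the system is
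\begin{equation}\label{isoW}
n_t+w_z+Bn=0,\qquad w_t+n_z-\Delta w=N:=-q(n)_z-ww_z+(\rho^{-1}-1)\Delta w.
\end{equation}
Put $\beta=\|(\nabla w,n_z)\|_{L^\infty}$ and
\begin{gather*}
X_j=\|\nabla^jW\|,\qquad Y_j=\|\nabla^{j+1}w\|,\qquad Z_j=\|\nabla^j\jb D^{-1}n_z\|,\\
X=X_k+\lambda^kX_0,\qquad R_0=\lambda\big(Y_{k-1}+Y_k+\|\nabla^{k-1}n_z\|\big),\qquad R=R_0+\lambda^{-1}\beta X.
\end{gather*}
We have $\lambda X_{k-1}\lesssim X$.
For any $\theta>0$ and all sufficiently small $\lambda$, Plancherel's theorem gives
\begin{equation}\label{R0}
R_0\le\theta(Y_k+Z_k)+C_\theta\lambda^k(Y_0+Z_0).
\end{equation}

By \eqref{moser}, $\|\nabla^{k-1}N\|+\|\nabla^{k-1}Bn\|\lesssim R$.
The commutator $[\nabla^k,B]n$ is a linear combination of terms $\nabla^iw\,\nabla^jn_z$ and $\partial_z(\nabla^iw\,\nabla^jn)$ with $i\ge1$ and $i+j=k$.
Again by \eqref{moser},
\[
\|\nabla^iw\,\nabla^jn_z\|\lesssim\lambda^{-1}\beta R_0,\qquad\|\nabla^iw\,\nabla^jn\|_{H^1}\lesssim R.
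\]
Since $B$ is skew-symmetric, it follows that
\begin{gather*}
\frac12\frac d{dt}X_k^2+Y_k^2\lesssim R(Y_k+Z_k)+R^2,\\
\frac d{dt}\jb{\nabla^kw,\jb D^{-2}\nabla^kn_z}_0+Z_k^2\lesssim(Y_k+R)(Y_k+Z_k).
\end{gather*}
So there is $\cE_k\sim X_k^2$ with $\cE_k'+c(Y_k^2+Z_k^2)\le CR^2$.

The physical energy is comparable to $X_0^2$ and has derivative $-Y_0^2$.
Also
\[
\|N\|+\|Bn\|\lesssim\lambda(Y_0+Z_0+Y_k+Z_k).
\]
Adding a small multiple of $\jb{w,\jb D^{-2}n_z}_0$ to the energy, we get $\cE_0\sim X_0^2$ with $\cE_0'+c(Y_0^2+Z_0^2)\le C\lambda^2(Y_k^2+Z_k^2)$.

Choose $\theta$ small in \eqref{R0}, then $C_1$ large, then $\lambda_k$ small.
The functional $\cE=\cE_k+C_1\lambda^{2k}\cE_0\sim X^2$ satisfies
\[
\cE'+c\,\cD\le C\lambda^{-2}\beta^2\cE,\qquad \cD:=Y_k^2+Z_k^2+\lambda^{2k}(Y_0^2+Z_0^2).
\]
As $\int_I\lambda^{-2}\beta^2dt\le1$, this proves \eqref{ha}.
Finally, $\lambda X_k\lesssim\lambda\|\nabla_y^kW\|+R_0$, so
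\[
\lambda^2\cE\lesssim\cD+\lambda^2\big(\lambda^{2k}X_0(t_0)^2+\|\nabla_y^kW\|^2\big).
\]
Gronwall's inequality now gives \eqref{hb}.
\end{proof}

The second lemma is a classical construction of entropies.
Let $r_\pm=(m\pm a)/2$.

\begin{lemm}\label{lem:ent}
There are smooth functions $\eta_\pm(U)=r_\pm+O(|U|^2)$ and $V_\pm(U)=O(|U|)$ on $\R^2$ such that $\eta_\pm'F'=\big((\pm1+V_\pm)\eta_\pm\big)'$ near $U=0$.
\end{lemm}
\begin{proof}
Near the origin, use as coordinates the Riemann invariants $R_\pm=r_\pm+O(|U|^2)$, whose speeds are $c_\pm=\pm1+O(|U|)$.
An entropy $\eta$ and its flux $\psi$ are related by $\partial_\pm\psi=c_\pm\partial_\pm\eta$.
The compatibility condition $\partial_-(c_+\partial_+\eta)=\partial_+(c_-\partial_-\eta)$ is a linear hyperbolic equation.
Solve it with the Goursat data $\eta=R_+$ on both axes, and normalize $\psi(0)=0$.
Then $\eta$ and $\psi$ both vanish on $\{R_+=0\}$, and $\partial_+\eta(0)=\partial_+\psi(0)=1$.
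So $V_+=\psi/\eta-1$ is smooth near $0$ and vanishes at $0$.
The other sign is symmetric, and a cutoff extends the functions to $\R^2$.
\end{proof}

We shall combine Lemma \ref{lem:ent} with the following fact.
If $V$ is smooth and bounded, and $\eta\in C_tH^3$ solves $\partial_t\eta+\partial_z(V\eta)-\frac12\Delta\eta=f$, then
\begin{equation}\label{kato}
[\eta(t)]_1\le[\eta(t_0)]_1+\int_{t_0}^t[f]_1\,ds.
\end{equation}
To see this, integrate Kato's inequality for $|\eta|$ against $e^{-\jb z/L}dz$, use the maximum principle for the heat equation in $y$, and let $L\to\infty$.
On the line, $[\,\cdot\,]_1$ is the $L^1$ norm.

\begin{proof}[Proof of Proposition \ref{prop:1d}]
\step{Step 1. Energy bounds.}
In this step $x$ denotes the Lagrangian mass coordinate.
Put $\tau=1/\rho$, $\phi=\log\tau$, $\alpha=\rho P'(\rho)$, and $\tilde w=w-\phi_x$.
Then
\[
\phi_t=w_x/\tau,\qquad w_t=\alpha\phi_x+(w_x/\tau)_x,\qquad \tilde w_t=\alpha\phi_x.
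\]
Following Kanel' \cite{Ka}, let $\Phi(\tau)=\int_1^\tau(P(1)-P(1/s))\,ds$.
We have
\[
\cE'+\int\Big(\frac{w_x^2}\tau+\alpha\phi_x^2\Big)dx=0,\qquad\cE:=\int\Big(\frac{w^2+\tilde w^2}2+2\Phi(\tau)\Big)dx.
\]
Hence $|\int_1^\tau\sqrt{\Phi(s)}\,ds/s|\le\|\sqrt\Phi\|\|\phi_x\|\le C$, which bounds $\rho$ from above and below.
Let $\cD_j=\|\partial_x^j(\phi,w)\|^2$, so that $\cE'\le-c\,\cD_1$, and let
\[
\cD=\int\big(w_x^2+\tilde w_x^2+2\alpha\tau\phi_x^2\big)dx,\qquad\cD_1\lesssim\cD\lesssim\cD_1+\cD_2 .
\]
In the derivative of $\cD$, the three terms $\int\alpha\phi_xw_{xx}\,dx$ cancel, and we are left with
\begin{align*}
\cD'+c\,\cD_2&\lesssim\int\big(|w_x|\phi_x^2+|\phi_x||(\phi_x,w_x)||(\phi_{xx},w_{xx})|\big)dx\\
&\lesssim\cD_1^{5/4}\cD_2^{1/4}+\|\phi_x\|\cD_1^{1/4}\cD_2^{3/4}.
\end{align*}
Since $\|\phi_x\|^2\le\min\{C,\cD_1\}$, Young's inequality yields
\begin{equation}\label{FGT}
\cD'+c\,\cD_2\le C\cD_1^{5/3},\qquad\text{hence}\qquad(\cD^{1/3})'+c\,\cD_2\cD^{-2/3}\le C\cD_1.
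\end{equation}
Thus $\cD$ is bounded, and $\cD_2$, $\cD$, and $\cD_2\cD^{-2/3}$ are integrable in time.
By Lemma \ref{lem:loc} the solution is global.
As in Foias, Guillop\'e, and Temam \cite{FGT}, H\"older's inequality gives $\int\cD_2^{3/5}dt\le C$.
In the Eulerian variable, $\|U_z\|^2\sim\cD_1$ and $\|U_{zz}\|^2\lesssim\cD_2$ by \eqref{moser}.
So
\begin{equation}\label{1db}
\|U\|_{L^\infty_tH^1}+\|U_z\|_{L^2_tL^2}+\|U_{zz}\|_{L^{6/5}_tL^2}\le C.
\end{equation}

\step{Step 2. Low frequencies.}
Let $L_\pm=\partial_t\pm\partial_z-\frac12\partial_z^2$.
By Lemma \ref{lem:ent},
\[
L_\pm\eta_\pm+\partial_z(V_\pm\eta_\pm)=\tfrac12\partial_z^2r_\mp+O\big(|U||U_{zz}|+|U_z|^2+|U|^3|U_z|\big),
\]
where the last term accounts for the region in which $U$ is not small.
The error is $O(\|U\|\|U_{zz}\|)$ in $L^1$, and so is $\partial_z^2Q(U)$.

To remove the linear term, let $\psi_\pm$ solve $L_\pm\psi_\pm=\frac12\partial_z^2(w-r_\mp)$ with $\psi_\pm(0)=0$, and put $g_\pm=\pm\frac14\partial_z(r_\mp-\psi_\pm)$.
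From $(\partial_t\pm\partial_z)r_\pm=\frac12(w_{zz}-Q_z)$ we compute
\[
L_\pm g_\pm=\tfrac12\partial_z^2r_\mp\mp\tfrac18\partial_z^2Q.
\]
The energy estimate and the maximal $L^{6/5}_tL^2$ regularity of the heat equation, together with \eqref{1db}, give
\[
\|r_\mp-\psi_\pm\|_{L^\infty_tL^2}+\|g_\pm\|_{L^2_tL^2}+\|\partial_zg_\pm\|_{L^{6/5}_tL^2}\le C.
\]
Apply \eqref{kato} to $\eta_\pm-g_\pm$.
With $M(t)=1+\|U\|_{L^6(0,t;L^2)}$, we find
\[
\|(\eta_\pm-g_\pm)(t)\|_{L^1}\lesssim1+\int_0^t\big(\|U\|\|U_{zz}\|+\|U_z\|\|g_\pm\|+\|U\|\|\partial_zg_\pm\|\big)ds\lesssim M(t).
\]
Since $\|r_\pm-\eta_\pm\|_{L^1}\le C$, splitting frequencies at $R>0$ gives
\[
\|U\|^2\lesssim RM^2+R^2+R^{-2}\cD_1 .
\]
The choice $R=(\cD_1/M^2)^{1/3}\lesssim1$ yields $\|U\|^6\lesssim M^4\cD_1$.
Integrating in time, we get $(M-1)^6\lesssim M^4$.
Hence $M\le C$ and $\|U\|^6\lesssim\cD_1$.

\step{Step 3. Decay.}
For large $C_1$, the functional $\tilde\cE=C_1\cE+\cD$ satisfies $\tilde\cE'\le-c\,\cD$ and $\tilde\cE\lesssim\|U\|^2+\cD\lesssim\cD^{1/3}$.
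Therefore $\tilde\cE(t)+\int_t^\infty\cD\,ds\lesssim\jb t^{-1/2}$.
For $t\ge1$, pick a time in $[t/2,t]$ at which $\cD\lesssim t^{-3/2}$.
Integrating the second and then the first inequality in \eqref{FGT}, we obtain $\cD(t)+\int_t^\infty\cD_2\,ds\lesssim t^{-3/2}$.
This proves the cases $k=0,1$, and also
\[
\|W\|_{L^\infty(t,\infty;L^\infty)}+\|W_z\|_{L^2(t,\infty;L^\infty)}\lesssim t^{-1/2}.
\]
For $k\ge2$ and large $t$, apply \eqref{hb} on $[t,2t]$ with $\lambda=C_2t^{-1/2}$ and $C_2$ large.
It gives
\[
\|\partial_z^kW(2t)\|\le2^{-k}\|\partial_z^kW(t)\|+Ct^{-\frac14-\frac k2}.
\]
Iteration, with Lemma \ref{lem:loc} for bounded times, finishes the proof.
\end{proof}

\section{Linear decay estimates}\label{sec:lin}
Let $S(t)$ be the semigroup of \eqref{colU} with $\mu=1$.
We compare it with
\[
\tilde S(t)=\exp t\big(-A_0\partial_z+\tfrac12\Delta\big).
\]
On $r_\pm$, the latter is the heat semigroup composed with a vertical translation.
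Hence
\begin{equation}\label{heat}
[\nabla^j\tilde S(t)f]_p\lesssim t^{-\frac j2}[f]_p,\qquad[\nabla^j\tilde S(t)f]_2\lesssim t^{-\frac14-\frac j2}[f]_1.
\end{equation}
Fix a smooth function $\chi$ equal to $1$ on $[0,1]$ and to $0$ on $[2,\infty)$.
For $0<\Lambda\le1$, put
\[
\chi_\Lambda=\chi(-\Delta_y/\Lambda^2),\qquad\vartheta(t)=\Lambda^{1/4}+\jb t^{-1/8},\qquad[f]_{1,6}=[(1-\partial_z^2)^3f]_1 .
\]

\begin{lemm}\label{lem:lin}
For $j=0,1,2$ and $t\ge0$, with constants independent of $\Lambda$,
\begin{align*}
[\partial_z^j(S-\tilde S)(t)\chi_\Lambda f]_2&\lesssim\vartheta(t)\jb t^{-\frac14-\frac j2}[f]_{1,6},\\
[\partial_z^j\Delta S(t)\chi_\Lambda(f\e)]_2&\lesssim\vartheta(t)\jb t^{-\frac34-\frac j2}[f]_{1,6}.
\end{align*}
Moreover, the symbol of $S(t)$ is $O(e^{-ct\xi_3^2})$ for $|\xi|\le1$.
\end{lemm}
\begin{proof}
Write $l=\xi_3\ne0$, $p=\xi_1^2+\xi_2^2\le2$, and $\zeta_0=p+l^2$.
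The symbols are the values at $\zeta=\zeta_0$ of the entire functions
\[
S=e^{t\mathsf M},\quad\mathsf M=\begin{pmatrix}0&-il\\-il&-\zeta\end{pmatrix},\qquad
\tilde S=e^{-t\zeta/2}\big(\cos tl-iA_0\sin tl\big).
\]
We estimate them for complex $\zeta$ with $|\zeta-\zeta_0|\le c_1\zeta_0$, where $c_1$ is small.

If $|l|\ge4\zeta_0$, we use
\[
S=e^{-t\zeta/2}\Big(\cos t\omega+\frac{\sin t\omega}\omega\big(\mathsf M+\tfrac\zeta2\big)\Big),\qquad\omega=l\sqrt{1-\zeta^2/(4l^2)} .
\]
Since $|\omega-l|\le\zeta_0^2/(2|l|)$, we get $|S-\tilde S|\lesssim\zeta_0|l|^{-1}e^{-ct\zeta_0}$.

If $\zeta_0/8\le|l|\le4\zeta_0$, then $\mathsf M/\zeta_0$ lies in a compact set of matrices with spectrum in the open left half-plane, so $|S|\lesssim e^{-ct\zeta_0}$.

If $|l|\le\zeta_0/8$, the eigenvalues $\lambda_\pm=-\frac\zeta2\big(1\mp\sqrt{1-4l^2/\zeta^2}\big)$ satisfy $\operatorname{Re}\lambda_+\le-cl^2/\zeta_0$ and $\operatorname{Re}\lambda_-\le-c\zeta_0$.
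The spectral projections are bounded, and the one for $\lambda_+$ maps $\e$ to $(-il,\lambda_+)/(\lambda_+-\lambda_-)=O(|l|/\zeta_0)$.
Hence
\[
|S|+|\tilde S|\lesssim e^{-ctl^2/\zeta_0},\qquad|\zeta S\e|\lesssim\zeta_0e^{-ct\zeta_0}+|l|e^{-ctl^2/\zeta_0}.
\]

Both $\zeta_0$ and $l^2/\zeta_0$ are at least $l^2/(2\jb l^2)$.
So in all cases, with $E=\exp(-ctl^2/\jb l^2)$ and a smaller $c$, we have $|S|\lesssim E$ and
\begin{align*}
|S-\tilde S|&\lesssim\min\Big\{1,\Big(\frac{\zeta_0}{l^2t}\Big)^{1/2}\Big\}E\lesssim\zeta_0^{1/8}\big(l^2\jb t\big)^{-1/8}E,\\
|\zeta S\e|&\lesssim\min\Big\{\zeta_0,\Big(\frac{\zeta_0}t\Big)^{1/2}\Big\}E\lesssim\zeta_0^{1/8}\jb l^2\jb t^{-1/2}E.
\end{align*}
By Cauchy's estimates, each derivative in $p$ costs a factor $\zeta_0^{-1}$.

Let $\mathfrak m(p,l)$ be either of these two symbols multiplied by $\chi(p/\Lambda^2)l^j\jb l^{-6}$.
Then
\[
p|\partial_p^2\mathfrak m|\lesssim\mathbf 1_{p\le2\Lambda^2}\big(p^{-7/8}+\Lambda^{-2}|l|^{1/4}\big)\mathfrak h(l),
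\]
where $\mathfrak h=|l|^j\jb l^{-6}(l^2\jb t)^{-1/8}E$ or $\mathfrak h=|l|^j\jb l^{-4}\jb t^{-1/2}E$, respectively.
Taylor's formula gives
\[
\mathfrak m(-\Delta_y,D_z)=\int_0^\infty(1+\Delta_y/p)_+\;p\,\partial_p^2\mathfrak m(p,D_z)\,dp .
\]
The Bochner--Riesz means $(1+\Delta_y/p)_+$ have integrable kernels on $\R^2$, with $L^1$ norm independent of $p$.
A multiplier in $L^2(\R)$ maps $L^1(\R)$ to $L^2(\R)$.
Therefore
\[
[\mathfrak m(-\Delta_y,D_z)f]_2\lesssim\big(\Lambda^{1/4}\|\mathfrak h\|+\||l|^{1/4}\mathfrak h\|\big)[f]_1 .
\]
The substitution $l\mapsto l\jb t^{-1/2}$ in the region $|l|\le1$, and the bound $E\le e^{-ct/2}$ elsewhere, give the stated rates.
\end{proof}

\section{Proof of Theorem \ref{thm1}}\label{sec:pf}
Let $\kappa=\sqrt\mu$.
By Theorem \ref{thm2} and the change of variables leading to \eqref{iso}, Theorem \ref{thm1} follows from the next proposition.

\begin{prop}\label{prop:col}
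Let $\rho_0>0$ and $\rho_0-1,w_0\in\mathscr S(\R^3)$.
For all sufficiently small $\kappa>0$, the solution of \eqref{iso} with data $(\rho_0,w_0)(\kappa y,z)$ is global, and $\|(\rho-1,w)(t)\|_{H^3}\to0$ as $t\to\infty$.
\end{prop}

Below, constants may depend on $P,\rho_0,w_0$ and on the number of derivatives, but not on $\kappa$ or $t$.
The symbol $O(\kappa^\infty)$ denotes a quantity that is $O(\kappa^N)$ for every $N$ as $\kappa\to0$.
The required smallness of $\kappa$ may depend on the number of derivatives.
This is harmless, because only finitely many are used in the end.
Note that $\|W(0)\|_{H^k}\lesssim\kappa^{-1}$.

We first follow the solution for as long as it is a perturbation of the one-dimensional flows.

\begin{lemm}\label{lem:short}
There is $\theta\in(0,1/12]$ such that, for small $\kappa$, the solution exists up to $T=\kappa^{-\theta}$.
On $[0,T]$ it satisfies $C^{-1}\le\rho\le C$ and, for all $j,k\ge0$,
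\[
[\partial_z^jW]_2\lesssim\jb t^{-\frac14-\frac j2}+\kappa^{\frac12},\qquad
\|\nabla_yW\|_{W^{1,\infty}}\lesssim\kappa^{\frac12},\qquad
\|\nabla_y^kW\|_{H^j}\lesssim\kappa^{\frac k2-1}.
\]
\end{lemm}
\begin{proof}
Let $W^0(t,y,\cdot)$ be the one-dimensional solution with data $W(0,y,\cdot)$.
Proposition \ref{prop:1d} applies to it uniformly in $y$.
We work on the maximal initial subinterval of $[0,T]$ on which
\begin{equation}\label{bs1}
\sup_y\|(W-W^0)(t,y,\cdot)\|_{H^3(\R)}+\|\nabla_yW\|_{W^{1,\infty}}\le T^{-2}.
\end{equation}
There $\rho\sim1$, $\|W\|_{L^\infty}\lesssim\jb t^{-1/2}$, and $\|\nabla W\|_{W^{1,\infty}}\lesssim\jb t^{-1}$, with constants independent of $\theta$.
Use Lemma \ref{lem:loc} up to a large time depending only on $k$ and the profile, and \eqref{ha} with $\lambda=\lambda_k$ afterwards.
This gives
\begin{equation}\label{crude}
\|W\|_{H^k}\lesssim\kappa^{-1}\qquad\text{for every }k.
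\end{equation}

Introduce the translation invariant norm
\[
\|f\|_\star=\sup_{y_0\in\R^2}\big\|(\kappa+e^{-|y-y_0|/T})f\big\| .
\]
We have $\kappa\|f\|\le\|f\|_\star\le2\|f\|$ and $\|f\|_{L^\infty}+[f]_2\lesssim\sum_{j\le2}\|\nabla^jf\|_\star$.
Splitting frequencies smoothly at $T^{1/j}$ and using \eqref{crude}, we see that every derivative $f$ of $W$ obeys
\begin{equation}\label{loss}
\|\nabla^jf\|_\star\lesssim T\|f\|_\star+O(\kappa^\infty).
\end{equation}

Write the system as
\[
W_t+A(W)W_z=\rho^{-1}\Delta w\,\e,\qquad A(W)=\begin{pmatrix}w&1+n/2\\h'(n)&w\end{pmatrix}.
\]
For $|\alpha|=k\ge1$, the derivative $W'=(n',w')=\partial_y^\alpha W$ solves
\begin{equation}\label{linz}
W'_t+A(W)W'_z-\rho^{-1}\Delta w'\,\e=O\big(\jb t^{-1}|W'|\big)+f.
\end{equation}
The $O$-term comes from the linearization, so its constant does not depend on $\alpha$.
The source $f$ vanishes if $k=1$.
Otherwise it is a sum of products, with bounded coefficients, of at least two factors $\nabla^{j_i}\nabla_y^{k_i}W$, where $j_i\le2$, $k_i\ge1$, and $\sum k_i=k$.

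The positive matrix $\operatorname{diag}(h'(n)/(1+n/2),1)$ symmetrizes $A(W)$, and its space and time derivatives are $O(\jb t^{-1})$.
The weight in $\|\cdot\|_\star$ has logarithmic gradient at most $1/T$.
So the weighted energy estimate for \eqref{linz} has growth rate $C\jb t^{-1}$, and
\begin{equation}\label{poly}
\sup_t\|W'\|_\star\le T^{A_1}\Big(\|W'(0)\|_\star+\sup_t\|f\|_\star\Big),
\end{equation}
with $A_1\ge1$ independent of $k$ and $\theta$.
Put $A_2=A_1+2$.
We claim that
\[
\|\nabla^j\nabla_y^kW\|_\star\lesssim\kappa^kT^{(2k-1)A_2}\qquad(j\ge0,\ k\ge1).
\]
Indeed, $\|W'(0)\|_\star\lesssim\kappa^kT$, and induction on $k$ gives $\|f\|_\star\lesssim\kappa^kT^{(2k-2)A_2}$.
Now \eqref{poly} and \eqref{loss} prove the claim.
We choose $\theta=1/(4A_2)$, so that $\|\nabla^j\nabla_y^kW\|_\star\lesssim\kappa^{k/2}$.
With \eqref{crude}, this gives the last two estimates of the lemma.

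On each vertical line, $W-W^0$ solves an equation of the form \eqref{linz}, with $\partial_z^2$ in place of $\Delta$, zero data, and $f=\rho^{-1}\Delta_yw\,\e$.
We may assume that $A_1$ was chosen to cover this one-dimensional estimate too.
Then $[W-W^0]_2\lesssim T^{A_1}\kappa\le\kappa^{3/4}$.
Interpolation with \eqref{crude} and Proposition \ref{prop:1d} gives $[\partial_z^j(W-W^0)]_2\lesssim\kappa^{1/2}$ for every $j$.
Since $\kappa^{1/2}\le T^{-6}$, the bound \eqref{bs1} is strictly improved, and the subinterval is $[0,T]$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:col}]
Define
\[
K(t)=1+\sup_{s\le t}\big(\jb s^{1/4}[U(s)]_2+\jb s^{3/4}[U_z(s)]_2\big),
\]
so that $\|U(t)\|_{L^\infty}\lesssim K(t)\jb t^{-1/2}$.
By Lemma \ref{lem:short}, $K(T)\le C$ and $\|\nabla W\|_{W^{1,\infty}}\lesssim\jb t^{-1}$ on $[0,T]$.
Let $t^*\in(T,\kappa^{-80}]$ be maximal such that the solution exists and satisfies
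\begin{equation}\label{bs2}
K(t)\le\log(1/\kappa),\qquad\|(\nabla w,n_z)(t)\|_{L^\infty}\le t^{-3/5}\qquad(T\le t<t^*).
\end{equation}

\step{Step 1. Frequency localization.}
Put $\lambda=T^{-1/12}$ and $\Lambda=\lambda^{1/2}$.
Apply \eqref{hb} on $[T/2,T]$, using Lemma \ref{lem:short}, and then \eqref{ha} on $[T,t]$, using \eqref{bs2}.
We obtain, for $T\le t<t^*$ and every $k$,
\begin{equation}\label{freq}
\|\nabla^kW(t)\|\lesssim\kappa^{-1}\lambda^k,\qquad\|(\nabla w,n_z)\|_{L^2(T,t^*;L^2)}\lesssim\kappa^{-1}.
\end{equation}
Let $f$ be a smooth function of $U$ vanishing at $U=0$.
By \eqref{moser} and \eqref{freq}, for $t\ge T$ the part of $f$ with frequencies $|\xi|\ge\Lambda$ is $O(\kappa^\infty)$ in every $H^k$.
Together with Lemma \ref{lem:short}, this shows that
\begin{equation}\label{tail}
\|(1-\chi_\Lambda)f(t)\|_{H^k}=O(\kappa^\infty)\qquad(0\le t<t^*).
\end{equation}
Similarly, Bernstein's inequality for $t\ge T$ and Lemma \ref{lem:short} for $t\le T$ give $[\partial_z^jU]_2\lesssim K\jb t^{-3/4}$ for $1\le j\le7$.
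Hence, on $[0,t^*)$,
\begin{equation}\label{quad}
[\partial_z^jQ(U)]_{1,6}+[\partial_z^j(aw)]_{1,6}\lesssim K^2\jb t^{-\frac12-\frac j2}\qquad(j=0,1).
\end{equation}
Both $\Lambda$ and $1/T$ are positive powers of $\kappa$.
Since $K\le C$ on $[0,T]$ and $K\le\log(1/\kappa)$ afterwards, we have
\begin{equation}\label{logs}
\sup_{t<t^*}K(t)^6\vartheta(t)+\int_1^{t^*}K(t)^4\vartheta(t)\,\frac{dt}t\le C.
\end{equation}

\step{Step 2. Decomposition.}
Write $U=b+g$, where
\[
b(t)=\tilde S(t)U(0)-\int_0^t\tilde S(t-s)\,\partial_zQ(U)\e\,ds.
\]
By \eqref{colU},
\[
g(t)=(S-\tilde S)(t)U(0)-\int_0^t\Big((S-\tilde S)(t-s)\,\partial_zQ(U)\e+\Delta S(t-s)(aw\,\e)\Big)ds.
\]
For $1\le t<t^*$ and $j=0,1$, we claim that
\begin{equation}\label{bg}
[\partial_z^jg]_2\lesssim K^2\vartheta(t)\,t^{-\frac14-\frac j2},\qquad[\nabla^jb]_2\lesssim K^2t^{-\frac14-\frac j2}.
\end{equation}
Indeed, $(1-\chi_\Lambda)g=O(\kappa^\infty)$ by \eqref{tail}, because $t\le\kappa^{-80}$.
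For $\chi_\Lambda g$ we use Lemma \ref{lem:lin} and \eqref{quad}, placing $\partial_z^j$ on the semigroup for $s\le t/2$ and on the source for $s\ge t/2$.
The integral is then bounded by a constant times
\[
K^2\vartheta(t)\,t^{-\frac34-\frac j2}\int_0^{t/2}\jb s^{-\frac12}ds
+K^2t^{-\frac12-\frac j2}\int_0^{t/2}\vartheta(s)\jb s^{-\frac34}ds,
\]
which gives the first estimate in \eqref{bg}.
The second follows in the same way from \eqref{heat}.

\step{Step 3. Entropy estimates.}
By \eqref{bg}, $\|b\|_{L^\infty}\lesssim K^2t^{-1/2}$.
So there is $t_0\ge1$, independent of small $\kappa$, such that for $t\ge t_0$ both $b$ and $U$ stay in a small fixed neighborhood of $0$ where Lemma \ref{lem:ent} applies.
By \eqref{heat} and \eqref{quad}, $[b(t_0)]_1\le C$.
For $t\ge t_0$,
\[
\partial_tb+\partial_zF(b)-\tfrac12\Delta b=R:=\partial_z\big(Q(b)-Q(U)\big)\e,\qquad[R]_1\lesssim K^4\vartheta(t)\,t^{-1},
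\]
where the bound follows from \eqref{bg}.
Hence
\[
\big(\partial_t-\tfrac12\Delta\big)\eta_\pm(b)+\partial_z\big((\pm1+V_\pm(b))\eta_\pm(b)\big)=O\big(|R|+|\nabla b|^2\big).
\]
Since $|b|\sim|\eta_+(b)|+|\eta_-(b)|$, the estimates \eqref{kato}, \eqref{bg}, and \eqref{logs} give
\begin{equation}\label{L1}
[b(t)]_1\le C\qquad(t_0\le t<t^*).
\end{equation}

Next, let $\mathcal H(U)=\frac12|U|^2+O(|U|^3)$ be the physical energy density, which is a strictly convex entropy near $0$.
The function $E(t,y)=\int\mathcal H(b)\,dz$ satisfies
\[
\partial_tE-\tfrac12\Delta_yE+c\int|b_z|^2dz\lesssim\|b\|_{L^\infty}[R]_1\lesssim K^6\vartheta(t)\,t^{-3/2}\lesssim t^{-3/2}.
\]
By Nash's inequality $\|f\|^6\lesssim\|f\|_{L^1}^4\|f_z\|^2$ on the line and \eqref{L1}, the integral on the left is at least $cE^3$.
Comparison with the supersolution $C_3t^{-1/2}$, for large $C_3$, shows that $[b]_2\lesssim t^{-1/4}$.
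With \eqref{bg} and \eqref{logs}, we conclude that
\begin{equation}\label{L2}
[b(t)]_2+[U(t)]_2\le Ct^{-1/4}\qquad(t_0\le t<t^*),
\end{equation}
where $C$ does not depend on $K$.

\step{Step 4. The continuation argument.}
By \eqref{L2}, $[\partial_zQ(U)]_1\lesssim Kt^{-1}$ for $t\ge t_0$.
For $t\ge T$ and $0<d\le1/2$, Duhamel's formula on $[(1-d)t,t]$ and \eqref{heat} give
\[
t^{3/4}[b_z(t)]_2\lesssim d^{-1/2}+d^{1/4}K(t).
\]
Also $t^{3/4}[g_z]_2\le C$.
Taking $d$ small, we obtain $K(t)\le C$, which improves the first bound in \eqref{bs2}.

By Step 1 and Lemma \ref{lem:short}, for $T/2\le t<t^*$ we now have
\[
\|W\|_{L^\infty}+\|\Delta w\|_{L^\infty}\lesssim t^{-1/2},\qquad\|W_z\|_{L^\infty}\lesssim t^{-3/4}.
\]
Thus \eqref{isoW} gives $\|(\partial_t-\Delta)w\|_{L^\infty}\lesssim t^{-3/4}$.
Duhamel's formula for the heat equation on $[t-\tau,t]$, with $\tau=t^{1/4}$, yields
\[
\|\nabla w(t)\|_{L^\infty}\lesssim\tau^{-1/2}t^{-1/2}+\tau^{1/2}t^{-3/4}\lesssim t^{-5/8}\qquad(T\le t<t^*).
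\]
This improves the second bound in \eqref{bs2}.
Therefore $t^*=\kappa^{-80}$, and the solution extends beyond $t^*$ by Lemma \ref{lem:loc}.

\step{Step 5. Smallness of the total energy.}
Let $T_1=\kappa^{-16}$.
On $[T_1,t^*]$ we have $\|U\|_{L^\infty}\lesssim\kappa^8$ and $\|U\|\lesssim\kappa^{-1}$.
By interpolation and Step 1, $\|U\|_{W^{1,3}}\lesssim\kappa^2$ there.
So \eqref{scat} and \eqref{freq} give
\[
\|U(t^*)-S(t^*-T_1)U(T_1)\|\lesssim\kappa.
\]
The functions $U(0)$, $Q(U)$, and $aw$ are $O(\kappa^{-2})$ in $L^1(\R^3)$.
Hence \eqref{colU} implies $|\widehat U(T_1,\xi)|\lesssim\kappa^{-18}$ for $|\xi|\le1$.
By the last assertion of Lemma \ref{lem:lin} and Step 1,
\[
\|S(t^*-T_1)U(T_1)\|\lesssim\kappa^{-18}(t^*)^{-1/4}+O(\kappa^\infty)\lesssim\kappa^2.
\]
Thus $\|U(t^*)\|\lesssim\kappa$, and \eqref{freq} with large $k$ gives $\|(\rho-1,w)(t^*)\|_{H^4}\lesssim\kappa$.

We now apply Proposition \ref{prop:small} with $s=4$ and Lemma \ref{lem:relax} to \eqref{iso}, that is, with $\mu=1$.
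For small $\kappa$, the solution is global, bounded in $H^4$, and tends to $(1,0)$ in $L^2$.
By interpolation it tends to $(1,0)$ in $H^3$.
This proves Proposition \ref{prop:col}, and with it Theorem \ref{thm1}.
\end{proof}

\end{document}
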